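\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Endpoint near-Beltrami regularity criteria]{Type I Bounds and Endpoint Near-Beltrami Regularity Criteria for the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a suitable weak solution to the three-dimensional Navier-Stokes equations, with vorticity $\omega$. We prove that $v$ is regular in any cylinder in which
$$\esssup_t\int\min\Big\{\Big|v\times\frac{\omega}{|\omega|}\Big|^{3},\ \Big|\omega\times\frac{v}{|v|}\Big|^{\frac32}\Big\}\,dx<\infty.$$
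In particular, the $L^\infty_tL^3_x$ criterion of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} only needs the component of the velocity \emph{perpendicular to the vortex lines}. This settles the endpoint case of Chae's criteria \cite{chae} with no smallness assumption. The main step shows that even a weak-$L^1$ bound on the above integrand forces a Type I bound on the full velocity. It combines a maximum principle over all centres and scales with the monotonicity formula for Beltrami fields.
\end{abstract}
\maketitle

\section{Introduction}
Since Leray \cite{leray} constructed global weak solutions of the three-dimensional Navier-Stokes equations
\begin{equation}\label{NSE}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \Div v=0,
\end{equation}
much work has been devoted to finding quantities that must diverge at a singularity. Of special interest are the \emph{critical} ones, which are unchanged by the rescaling
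\begin{equation}\label{rescale}
(v_\lambda,p_\lambda)(x,t):=(\lambda v(\lambda x,\lambda^2t),\lambda^2p(\lambda x,\lambda^2t)),\qquad\lambda>0.
\end{equation}
The central result in this direction is due to Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}: a suitable weak solution\footnote{Suitable weak solutions and singular points are defined in subsection \ref{sws}.} belonging to $L^\infty_tL^3_x$ has no singular points.

This paper concerns critical quantities that only see the \emph{misalignment between velocity and vorticity}. With $\omega:=\nabla\times v$, equation \eqref{NSE} reads
\begin{equation}\label{rotational}
\partial_tv-\Delta v+\omega\times v+\nabla\big(p+\tfrac12|v|^2\big)=0.
\end{equation}
Up to a gradient, the nonlinearity is the Lamb vector $\omega\times v$. Fields for which it vanishes are called \emph{Beltrami fields}. Let $v^\perp$ be the component of $v$ perpendicular to $\omega$ and let $\omega^\perp$ be the component of $\omega$ perpendicular to $v$, so that
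$$|v^\perp|=\frac{|\omega\times v|}{|\omega|}\qquad\text{and}\qquad|\omega^\perp|=\frac{|\omega\times v|}{|v|}.$$
Both are taken to be zero where $\omega\times v=0$.

In \cite{chae}, Chae proved that a suitable weak solution is regular if $v^\perp$ or $\omega^\perp$ lies in certain scale-invariant Lebesgue classes. The proof is a localized enstrophy estimate, and in the endpoint class $L^\infty_tL^3_x$ it requires the norm to be small. Related criteria were obtained by Beir\~ao da Veiga \cite{bdv} and by Farhat and Gruji\'c \cite{FG}, who assume that the angle between $v$ and $\omega$ is small in terms of the global or local enstrophy. Comparing these results with \cite{ESS} leads to two questions.
\begin{enumerate}
\item[] 1) Does a large critical bound on $v^\perp$ or $\omega^\perp$ give any scale-invariant control of the whole velocity?
\medskip
\item[] 2) Does $v^\perp\in L^\infty_tL^3_x$, or $\omega^\perp\in L^\infty_tL^{\frac32}_x$, imply regularity?
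\end{enumerate}
We answer both affirmatively, under an assumption on the pointwise minimum
\begin{equation}\label{Gdef}
G[v]:=\min\big\{|v^\perp|^3,\ |\omega^\perp|^{\frac32}\big\}.
\end{equation}

\subsection{Main Results}
The first theorem addresses question 1). It uses the weak norm $\|g\|_{L^{1,\infty}(\mathcal O)}:=\sup_{\lambda>0}\lambda|\{x\in\mathcal O:|g(x)|>\lambda\}|$.

\begin{theorem}\label{typeI}
For each $M\geq1$ there are $N(M)<\infty$ and $c(M)>0$ with the following property. Let $(v,p)$ be a suitable weak solution in $B(0,1)\times(-1,0)$ that has no singular points at times $t<0$ and satisfies
\begin{equation}\label{weakbound}
\esssup_{-1<t<0}\|G[v](\cdot,t)\|_{L^{1,\infty}(B(0,1))}\leq M.
\end{equation}
\begin{itemize}
\item[(i)] For every $x_0\in B(0,1)$ there is $r_0>0$ such that
\begin{equation}\label{morrey}
\frac1r\int_{B(x,r)}|v(y,t)|^2\,dy\lesssim M^{30}
\end{equation}
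whenever $x\in B(x_0,r_0)$, $0<r\leq r_0$ and $-r_0^2<t<0$.
\item[(ii)] There are at most $N(M)$ singular points in $B(0,1)\times\{0\}$.
\item[(iii)] If $(x_0,0)$ is one of them and $B(x_0,\delta)\subset B(0,1)$, then
\begin{equation}\label{trace}
\liminf_{\lambda\to\infty}\ \lambda\,\big|\{x\in B(x_0,\delta):G[v](x,0)>\lambda\}\big|\geq c(M).
\end{equation}
\end{itemize}
\end{theorem}

No integrable function satisfies \eqref{trace}. This leads to the answer to question 2).

\begin{theorem}\label{criterion}
Let $(v,p)$ be a suitable weak solution in $Q(0,1):=B(0,1)\times(-1,0)$ with
\begin{equation}\label{strongbound}
\esssup_{-1<t<0}\int_{B(0,1)}G[v](x,t)\,dx<\infty.
\end{equation}
Then $v$ has no singular points in $B(0,1)\times(-1,0]$. In particular, this conclusion holds under any one of the conditions
\begin{equation}\label{three}
v^\perp\in L^\infty_tL^3_x,\qquad\omega^\perp\in L^\infty_tL^{\frac32}_x,\qquad\omega\times v\in L^\infty_tL^1_x\qquad\text{in }Q(0,1).
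\end{equation}
\end{theorem}

Thus each of the three critical norms in \eqref{three} is unbounded in every neighbourhood of a singular point.

\begin{remark}
The solutions $v=ae^{-k^2t}(\sin kx_3,\cos kx_3,0)$ have $G[v]=0$ for all $a$ and $k$. So \eqref{strongbound} does not bound any norm of $v$, and the radius $r_0$ in Theorem \ref{typeI} has to depend on the solution.
\end{remark}

\subsection{Comparison to Previous Literature and Strategy of the Proof}
Since $G[v]\leq|v|^3$, Theorem \ref{criterion} contains the local regularity theorem of \cite{ESS}. Under the stronger assumption $v\in L^\infty_tL^{3,\infty}_x$, the finiteness of the singular set in Theorem \ref{typeI} is due to Choe, Wolf and Yang \cite{CWY} and Seregin \cite{sereginweak}. Lower bounds on the final profile in that setting can be found in \cite{CWY} and \cite{barkerprange}.

The argument of \cite{ESS} uses the $L^3$ bound three times. It gives compactness of the rescaled solutions, it makes the blow-up limit regular near spatial infinity, and it makes the limit vanish at the final time. None of these follows directly from \eqref{strongbound}, which says nothing about the component of $v$ along $\omega$.

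Compactness is the main difficulty. Our starting point is the identity behind the Liouville theorems for Beltrami fields of Nadirashvili \cite{nadirashvili} and Chae and Constantin \cite{chaeconstantin}. As shown by Chae and Wolf \cite{chaewolf}, it implies that $r^{-1}\int_{B(0,r)}|v|^2$ is nondecreasing in $r$ when $\omega\times v=0$. A related identity was used by Seregin and \v{S}ver\'ak \cite{sereginsverak} to control the scaled energy by the pressure. Recently Bouzekri \cite[Section 4.4]{bouzekri} observed that $\|\omega\times v\|_{L^1(\R^3)}$ controls the scaled energy at a fixed time, and applied this to flows with small Lamb vector. Under \eqref{weakbound} or \eqref{strongbound}, however, the error term in the monotonicity formula involves $\nabla v$, for which no scale-invariant bound is available.

We remove $\nabla v$ from the error by a maximum principle (Proposition \ref{maxprinciple}). Consider the centre and scale at which a weighted scaled energy $e$ is largest. Under \eqref{weakbound}, the Lamb vector is at most \emph{linear} in $(v,\omega)$, so the energy flux is at most quadratic. Hence $e$ can only grow when the dissipation is at most a multiple of $e$. At such a time, the error in the monotonicity formula is of order $e^{\frac12}$. If $e$ is large, the formula then shows that a slightly bigger scale carries more energy, which contradicts maximality. To localize this argument we use the truncation procedure of Neustupa and Penel \cite{neustupapenel}.

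Once \eqref{morrey} is known, we show that $G[v]$ concentrates wherever $v$ does. This restores regularity near spatial infinity. Finally, the first blow-up limit is only known to be Beltrami at the final time. A second blow-up makes the final profile tangent to all spheres about the origin, and such a Beltrami field vanishes. Backward uniqueness then applies as in \cite{ESS}.

\subsection{Extensions and Open Problems}
The proof of Theorem \ref{criterion} uses only three properties of $L^1$: it embeds in $L^{1,\infty}$, it has the Fatou property, and its elements satisfy $\lambda|\{|g|>\lambda\}|\to0$ as $\lambda\to\infty$. The Lorentz spaces $L^{1,s}$ with $0<s<\infty$ share these properties. So $v^\perp\in L^\infty_tL^{3,q}_x$ or $\omega^\perp\in L^\infty_tL^{\frac32,q}_x$, with any finite $q$, also implies regularity.

The bound \eqref{morrey} is explicit, but $N(M)$ and $c(M)$ come from compactness arguments. We do not obtain a blow-up rate for the norms in \eqref{three}. We also do not know whether Theorem \ref{criterion} holds up to a no-slip boundary.

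\section{Preliminaries}
\subsection{Notation}
We write $X\lesssim Y$ if $X\leq cY$ for a universal constant $c$. For $z=(x,t)$, set $Q(z,r):=B(x,r)\times(t-r^2,t)$, and let $Q(0,\infty):=\R^3\times(-\infty,0)$. We put $\jp{x}:=(1+|x|^2)^{\frac12}$ and denote the radial component of a vector field $V$ by $V_r:=V\cdot x/|x|$. The Leray projection is denoted by $\mathbb P$.

We have $G[v]\leq|v^\perp||\omega^\perp|\leq|\omega\times v|$. Considering which term attains the minimum in \eqref{Gdef}, we obtain
\begin{equation}\label{Gbounds}
G[v]\leq|\omega\times v|\leq G[v]^{\frac13}|\omega|+G[v]^{\frac23}|v|.
\end{equation}
Hence $G[v]$ is a continuous function of $(v,\omega)\in\R^6$, which vanishes exactly when $\omega\times v=0$. Also $G[v_\lambda](x,t)=\lambda^3G[v](\lambda x,\lambda^2t)$, so \eqref{weakbound} and \eqref{strongbound} are critical.

\subsection{Suitable Weak Solutions and Singular Points}\label{sws}
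A pair $(v,p)$ is a \emph{suitable weak solution} in $\mathcal O\times(T_1,T)$ if $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{\frac32}_{x,t}$, and both \eqref{NSE} and the local energy inequality
$$\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\Div\big((|v|^2+2p)v\big)\leq0$$
hold in the sense of distributions. In $Q(0,\infty)$, we require this in every $Q(0,R)$. A point $z\in\mathcal O\times(T_1,T]$ is \emph{regular} if $v$ is bounded in some $Q(z,r)$, and \emph{singular} otherwise. Define
\begin{align*}
A(z,r)&:=\frac1r\|v\|^2_{L^\infty_tL^2_x(Q(z,r))},&E(z,r)&:=\frac1r\int_{Q(z,r)}|\nabla v|^2,\\
C(z,r)&:=\frac1{r^2}\int_{Q(z,r)}|v|^3,&D(z,r)&:=\frac1{r^2}\int_{Q(z,r)}|p|^{\frac32}.
\end{align*}
We use the following standard results. For (F1)--(F5) see \cite{CKN}, \cite{lin}, \cite{serrin} and \cite[Chapter 6]{sereginnotes}. For (F6) see \cite[Theorems 4.1 and 5.1]{ESS}.

\begin{itemize}
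\item[(F1)] The singular set is relatively closed in $\mathcal O\times(T_1,T]$ and has zero one-dimensional parabolic Hausdorff measure.

\item[(F2)] Suppose $v$ is bounded in $Q(z,r)$. Then every $\nabla^jv$ is H\"older continuous on $\overline{Q(z,r/2)}$, and $\nabla^jp,\nabla^j\partial_tv\in L^{\frac32}_tL^\infty_x(Q(z,r/2))$. The bounds depend only on $j$, $r$, $\|v\|_{L^\infty(Q(z,r))}$ and $D(z,r)$.

\item[(F3)] There is a universal $\ep_0>0$ such that $C(z,r)+D(z,r)\leq\ep_0$ implies $|v|\lesssim r^{-1}$ in $Q(z,r/2)$.

\item[(F4)] For $0<\theta\leq1$,
\begin{gather*}
C(z,r)\lesssim A(z,r)^{\frac34}\big(A(z,r)+E(z,r)\big)^{\frac34},\\
E(z,r/2)\lesssim1+C(z,r)+D(z,r),\\
D(z,\theta r)\lesssim\theta D(z,r)+\theta^{-2}C(z,r).
\end{gather*}

\item[(F5)] Let $(v_k,p_k)$ be suitable weak solutions in $Q(0,2R)$ with $(A+E+D)(0,2R)$ uniformly bounded. Along a subsequence, $v_k$ converges strongly in $L^3(Q(0,R))$ and $p_k$ converges weakly in $L^{\frac32}(Q(0,R))$. The limit is a suitable weak solution.

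\item[(F6)] Let $\Omega$, $\nabla\Omega$, $\nabla^2\Omega$ and $\partial_t\Omega$ be bounded in $\mathcal O\times(T_1,T)$, and let $|\partial_t\Omega-\Delta\Omega|\leq c(|\Omega|+|\nabla\Omega|)$ there for some $c$.
\begin{itemize}
\item[(a)] If $\mathcal O$ is a half-space and $\Omega(\cdot,T)=0$, then $\Omega\equiv0$.
\item[(b)] If $\mathcal O$ is a ball and $\Omega=0$ in $\mathcal O'\times(T_1,T)$ for some nonempty open $\mathcal O'\subset\mathcal O$, then $\Omega\equiv0$.
\end{itemize}
\end{itemize}
At regular points, including those at the final time, $v$ and $G[v]$ always refer to the continuous representative given by (F2).

\subsection{An Identity for the Lamb Vector}
The next lemma is the computation underlying \cite{chaeconstantin} and \cite{chaewolf}.

\begin{lemma}\label{virial}
Let $f=f(r)$ be a Lipschitz function of $r=|x|$. Let $V$ be smooth and divergence-free near the support of $f$, with $\Omega:=\nabla\times V$. If $f$ or $V$ has compact support, then
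\begin{equation}\label{virialeq}
\int(\Omega\times V)\cdot x\,f\,dx=\int\Big(\tfrac12(rf)'|V|^2-rf'V_r^2\Big)dx.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Omega\times V=\Div(V\otimes V-\frac12|V|^2I)$ and $\nabla(xf)=fI+r^{-1}f'\,x\otimes x$. Now integrate by parts.
\end{proof}

\section{A Maximum Principle for the Scaled Energy}
This section proves a version of \eqref{morrey} for compactly supported solutions with forcing.

\begin{pro}\label{maxprinciple}
Let $M\geq1$. For $t\in[t_1,0)$, let $V(\cdot,t)$ be a smooth divergence-free field supported in a fixed ball, and put $\Omega:=\nabla\times V$. Suppose that $V\in L^\infty(t_1,0;L^2)$ and that $V\in W^{1,1}(t_1,t_2;L^3)$ for every $t_2<0$. Suppose also that for almost every $t$,
\begin{gather}
\partial_tV-\Delta V+\Omega\times V+\nabla\Pi=F,\label{forced}\\
|\Omega\times V|\leq g^{\frac13}|\Omega|+g^{\frac23}|V|+h,\label{linear}
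\end{gather}
where $\Pi(\cdot,t)\in C_0^\infty(\R^3)$, $g,h\geq0$ and
$$\|g(\cdot,t)\|_{L^{1,\infty}(\R^3)}\leq M,\qquad h\in L^\infty(t_1,0;L^3),\qquad\int_{t_1}^0\|F\|_{L^3}\,dt\leq1.$$
Then there is $r_0>0$ such that $r^{-1}\int_{B(x,r)}|V(y,t)|^2dy\lesssim M^{30}$ for all $x\in\R^3$, $0<r\leq r_0$ and $t\in[t_1,0)$.
\end{pro}

\subsection{Weighted Estimates at a Fixed Time}
Let $w(x):=\jp{x}^{-4}$ and define the scale-invariant quantity
$$e(x_0,\rho,t):=\frac1\rho\int_{\R^3}|V(x,t)|^2\,w\Big(\frac{x-x_0}{\rho}\Big)dx.$$
In this subsection we fix a time at which \eqref{forced}, \eqref{linear} and the bound on $g$ hold, and at which $V$ is differentiable as an $L^3$-valued function. Almost every time has these properties. We abbreviate $e(\rho):=e(0,\rho,t)$ and
$$e:=e(1),\qquad Y:=\int(|V|^2+|\nabla V|^2)w\,dx,\qquad\mathcal L:=\int|\Omega\times V|\jp{x}^{-3}dx.$$
By the Sobolev inequality, $Z:=V\jp{x}^{-2}$ satisfies
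\begin{equation}\label{Z}
\|Z\|_{L^2}=e^{\frac12}\leq Y^{\frac12}\qquad\text{and}\qquad\|Z\|_{L^6}\lesssim Y^{\frac12}.
\end{equation}

\begin{lemma}[Linear bound for the Lamb vector]\label{lamb}
We have $\mathcal L\lesssim MY^{\frac12}+\|h\|_{L^3}$.
\end{lemma}
\begin{proof}
By \eqref{linear} and H\"older's inequality,
$$\mathcal L\lesssim\|g^{\frac13}\jp{x}^{-1}\|_{L^2}\|\Omega\jp{x}^{-2}\|_{L^2}+\|g^{\frac23}\jp{x}^{-1}\|_{L^{\frac65}}\|Z\|_{L^6}+\|h\|_{L^3}.$$
The symmetric decreasing rearrangement of $g$ is $\lesssim M|x|^{-3}$. The Hardy--Littlewood inequality therefore gives
\begin{align*}
\int g^{\frac23}\jp{x}^{-2}dx&\lesssim M^{\frac23}\int|x|^{-2}\jp{x}^{-2}dx\lesssim M^{\frac23},\\
\int g^{\frac45}\jp{x}^{-\frac65}dx&\lesssim M^{\frac45}\int|x|^{-\frac{12}5}\jp{x}^{-\frac65}dx\lesssim M^{\frac45}.
\end{align*}
We conclude using \eqref{Z} and $M\geq1$.
\end{proof}

\begin{lemma}[Weighted energy estimate]\label{energy}
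We have
$$\partial_te+2Y\lesssim e+\mathcal L\,e^{\frac14}Y^{\frac14}+\|F\|_{L^3}\,e^{\frac12}.$$
\end{lemma}
\begin{proof}
Put $\sigma:=V\cdot\nabla w=\Div(Vw)$ and $\Phi:=\nabla\Delta^{-1}\sigma$, so that $\mathbb P(Vw)=Vw-\Phi$. We test \eqref{forced} with $2\mathbb P(Vw)$. The pressure term vanishes. The fields $\partial_tV$ and $\Delta V$ are divergence-free with compact support, so they are orthogonal to $\Phi$. Since $(\Omega\times V)\cdot V=0$, we get
$$\partial_te+2\int|\nabla V|^2w=\int|V|^2\Delta w+2\int(\Omega\times V)\cdot\Phi+2\int F\cdot\mathbb P(Vw).$$
Here $|\Delta w|\lesssim w$ and $\|\mathbb P(Vw)\|_{L^{3/2}}\lesssim\|Z\|_{L^2}\|\jp{x}^{-2}\|_{L^6}\lesssim e^{\frac12}$. It remains to prove that
\begin{equation}\label{Phi}
|\Phi(x)|\lesssim\jp{x}^{-3}e^{\frac14}Y^{\frac14}.
\end{equation}

Splitting the integral at $|x-y|=s$ gives
$$I(x):=\int\frac{|Z(y)|}{|x-y|^2}dy\lesssim s^{\frac12}\|Z\|_{L^6}+s^{-\frac12}\|Z\|_{L^2}.$$
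Optimizing in $s$, we find $I(x)\lesssim e^{\frac14}Y^{\frac14}$. Moreover $|\sigma(y)|\lesssim|Z(y)|\jp{y}^{-3}$, and so
$$J:=\int|y||\sigma(y)|dy\lesssim\|Z\|_{L^2}\|\jp{y}^{-2}\|_{L^2}\lesssim e^{\frac14}Y^{\frac14}.$$
Now $\Phi=\mathcal K*\sigma$ with $\mathcal K(x)=x/(4\pi|x|^3)$. Thus $|\Phi|\lesssim I$, which proves \eqref{Phi} for $|x|\leq2$. For $|x|>2$, we use $\int\sigma=0$ to write
$$\Phi(x)=\int\big(\mathcal K(x-y)-\mathcal K(x)\big)\sigma(y)\,dy.$$
If $|y|\leq|x|/2$, then $|\mathcal K(x-y)-\mathcal K(x)|\lesssim|y||x|^{-3}$. If $|y|>|x|/2$, then $|\mathcal K(x)|\lesssim|y||x|^{-3}$ and $|\sigma(y)|\lesssim|x|^{-3}|Z(y)|$. Hence $|\Phi(x)|\lesssim|x|^{-3}(J+I(x))$, which completes the proof of \eqref{Phi}.
\end{proof}

\begin{lemma}[Scales at which the energy is nearly stationary]\label{stationary}
Let $\gamma\geq0$ and suppose that $e'(1)\leq\gamma e$. Then for all $0<\ep<1$,
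$$e\lesssim\ep Y+\ep^{-3}(\gamma e+\mathcal L).$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{virial} with $f=\rho^{-1}(1+r^2/\rho^2)^{-2}$. Since $(rf)'=-\rho\,\partial_\rho f$, this gives
\begin{equation}\label{monotone}
\rho e'(\rho)=2\mathcal N(\rho)-2\int(\Omega\times V)\cdot\frac x\rho\,w\Big(\frac x\rho\Big)dx,
\end{equation}
where
$$\mathcal N(\rho):=\frac4{\rho^3}\int(x\cdot V)^2\jp{x/\rho}^{-6}dx.$$
For $\rho\leq1$ we have $\mathcal N(\rho)\leq\rho^{-3}\mathcal N(1)$, and the integral in \eqref{monotone} has absolute value at most $\rho^{-1}\mathcal L$. Taking $\rho=1$ and using the hypothesis, we obtain $2\mathcal N(1)\leq\gamma e+2\mathcal L$. Consequently $\rho e'(\rho)\leq\rho^{-3}(\gamma e+4\mathcal L)$ for all $\rho\leq1$. Integration yields
$$e\leq e(\ep)+\ep^{-3}(\gamma e+4\mathcal L).$$
Finally, by \eqref{Z},
\begin{align*}
e(\ep)&=\ep^3\int|Z|^2\Big(\frac{1+|x|^2}{\ep^2+|x|^2}\Big)^2dx\\
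&\lesssim\ep^3\|Z\|_{L^2}^2+\ep^3\|Z\|^2_{L^6}\big\|(\ep^2+|x|^2)^{-2}\big\|_{L^{\frac32}}\lesssim\ep Y.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{maxprinciple}}
\noindent\textbf{Step 1: a large energy at a nearly stationary scale can only grow through the forcing.}
We claim that there are universal constants $c_1,c_2\geq1$ and $\gamma=\gamma(M)\in(0,1)$ such that the following holds for almost every $t$ and all $(x_0,\rho)$. If
\begin{equation}\label{claimhyp}
\rho^2\|h(\cdot,t)\|_{L^3}\leq1,\qquad\rho\,\partial_\rho e\leq\gamma e\qquad\text{and}\qquad e>c_2M^{30}
\end{equation}
at $(x_0,\rho,t)$, then at this point
\begin{equation}\label{claim}
\partial_te\leq c_1\|F(\cdot,t)\|_{L^3}\,e^{\frac12}.
\end{equation}
Under \eqref{rescale}, the functions $F$, $g$ and $h$ are each multiplied by $\lambda^3$. The claim is therefore invariant under rescaling and translation, and we may take $(x_0,\rho)=(0,1)$.

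Since $Y\geq e\geq1$, Lemma \ref{lamb} gives $\mathcal L\lesssim MY^{\frac12}$. By Lemma \ref{energy} and Young's inequality, there is a universal $c_1\geq1$ with
$$\partial_te\leq-Y+c_1M^4e+c_1\|F\|_{L^3}e^{\frac12}.$$
So \eqref{claim} holds unless $Y\leq c_1M^4e$. In that case, Lemma \ref{stationary} gives
$$e\lesssim(\ep M^4+\ep^{-3}\gamma)e+\ep^{-3}M^3e^{\frac12}.$$
Take $\ep=\kappa M^{-4}$ and $\gamma=\kappa\ep^3$, with a universal $\kappa>0$ small enough that the first term can be absorbed. Then $e^{\frac12}\lesssim M^{15}$. For large $c_2$ this contradicts \eqref{claimhyp}, and the claim follows.

\medskip
\noindent\textbf{Step 2: maximizing over centres and scales.}
Choose $\rho_*>0$ with $\rho_*^2\|h\|_{L^\infty_tL^3_x}\leq1$ and put $\psi(\rho):=1+\beta\rho^\gamma$. Note that
\begin{equation}\label{crude}
e(x_0,\rho,t)\lesssim\min\big\{\rho^2\|V(\cdot,t)\|_{L^\infty}^2,\ \|V(\cdot,t)\|^2_{L^3},\ \rho^{-1}\|V(\cdot,t)\|_{L^2}^2\big\}.
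\end{equation}
We can therefore fix $\beta$ so large that $e(x_0,\rho,t)\leq\psi(\rho)$ whenever $t=t_1$ or $\rho\geq\rho_*$. Define
$$m(t):=\sup_{x_0\in\R^3,\ \rho>0}\Big(\frac{e(x_0,\rho,t)}{\psi(\rho)}\Big)^{\frac12}.$$
Then $m(t_1)\leq1$. By \eqref{crude}, $m(t)$ is a norm of $V(\cdot,t)$ dominated by the $L^3$ norm. Hence $m$ is locally absolutely continuous on $[t_1,0)$. When $m(t)>0$, the supremum is attained, by \eqref{crude} and the compact support of $V$.

Let $t$ be a time as in Step 1 at which $m$ is differentiable and $m(t)^2>c_2M^{30}$. Let $(x_0,\rho)$ be a maximizer. Then $\rho<\rho_*$ and $e\geq m(t)^2$, and maximality in $\rho$ gives $\rho\,\partial_\rho e=e\rho\psi'/\psi\leq\gamma e$. Thus \eqref{claim} holds. The function $s\mapsto m(s)-(e(x_0,\rho,s)/\psi(\rho))^{\frac12}$ is nonnegative and vanishes at $s=t$. It follows that
$$m'(t)=\frac{\partial_te}{2(e\psi)^{\frac12}}\leq c_1\|F(\cdot,t)\|_{L^3}.$$
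This holds almost everywhere on $\{m^2>c_2M^{30}\}$, so $m\leq c_2^{\frac12}M^{15}+c_1$ on $[t_1,0)$. Since $w\geq\frac14$ on $B(0,1)$, the proposition follows with $r_0:=\beta^{-\frac1\gamma}$.\qed

\section{Truncation and Local Type I Bounds}
\subsection{The Truncation Procedure}
We localize Proposition \ref{maxprinciple} by the procedure of \cite{neustupapenel}. The treatment of the forcing term follows \cite[Section 4]{barker}, although only qualitative bounds are needed here.

Let $v$ be a suitable weak solution in $Q(0,1)$ and let $(x_0,t_0)\in B(0,1)\times(-1,0]$. By (F1), almost every small sphere about $x_0$ consists of regular points at time $t_0$. As the regular set is relatively open, there are $0<a<b<1-|x_0|$ and $t_1\in(-1,t_0)$ such that
\begin{equation}\label{annulus}
\overline{\mathcal A}\times[t_1,t_0]\ \text{ has no singular points, where }\mathcal A:=\{a<|x-x_0|<b\}.
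\end{equation}

\begin{pro}\label{local}
Under the assumptions of Theorem \ref{typeI}, statement \textup{(i)} holds.
\end{pro}
\begin{proof}
Take $\mathcal A$ and $t_1$ as in \eqref{annulus}, with $t_0=0$. Let $\varphi\in C_0^\infty(B(x_0,b))$ be equal to $1$ near $\overline{B(x_0,a)}$. Then $v\cdot\nabla\varphi=\Div(\varphi v)$ has zero mean and compact support in $\mathcal A$.

Let $\mathcal B$ be the Bogovski\u{\i} operator on $\mathcal A$ (see \cite[Section III.3]{galdi}). It is a linear right inverse of the divergence, and it maps mean-zero functions in $C_0^\infty(\mathcal A)$ to fields in $C_0^\infty(\mathcal A)$. On such functions it is bounded from $W^{j,q}$ to $W^{j+1,q}$ for all $j\geq0$ and $1<q<\infty$. Being linear and bounded, it commutes with $\partial_t$. Set
$$V:=\varphi v-\mathcal B(v\cdot\nabla\varphi),\qquad\Pi:=\varphi\big(p+\tfrac12|v|^2\big),$$
and define $F$ by \eqref{forced}. Then $V$ is divergence-free, it equals $v$ in $B(x_0,a)$, and it vanishes outside $B(x_0,b)$. Since $v$ has no singular points at negative times, (F2) shows that $V$ and $\Pi$ have the regularity required in Proposition \ref{maxprinciple}.

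By \eqref{rotational}, $F$ vanishes outside $\mathcal A$. By \eqref{annulus} and (F2), all spatial derivatives of $V$ are bounded in $\mathcal A\times(t_1,0)$, while $\partial_tV$ and $\nabla\Pi$ belong to $L^{\frac32}_tL^\infty_x$ there. Hence $F\in L^1(t_1,0;L^3)$. After increasing $t_1$, its norm in this space is at most $1$.

Finally, \eqref{Gbounds} shows that \eqref{linear} holds with
$$g:=G[v]\mathbf 1_{B(x_0,a)}\qquad\text{and}\qquad h:=|\Omega\times V|\mathbf 1_{\mathcal A}.$$
The function $h$ is bounded and has compact support. Proposition \ref{maxprinciple} gives \eqref{morrey}, once $r_0$ is decreased so that $2r_0\leq a$ and $r_0^2\leq|t_1|$.
\end{proof}

\subsection{Bounds for All Scaled Quantities}
We pass from \eqref{morrey} to the other scaled quantities by an iteration due to Seregin \cite{sereginmorrey}.

\begin{lemma}\label{allscaled}
There is $K=K(M)$ with the following property. Under the assumptions of Theorem \ref{typeI}, for every $x_0\in B(0,1)$ there is $r_1>0$ such that
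\begin{equation}\label{K}
(A+E+C+D)(z,r)\leq K
\end{equation}
whenever $Q(z,r)\subset Q((x_0,0),r_1)$.
\end{lemma}
\begin{proof}
Let $z\in\overline{Q((x_0,0),r_0/2)}$ and $r\leq r_0/2$. By Proposition \ref{local}, $A(z,r)\leq K_0$ with $K_0\lesssim M^{30}$. Put $H(r):=E(z,r)+D(z,r)$. For $\theta\leq\frac12$, (F4) gives
\begin{align*}
H(\theta r)&\lesssim1+C(z,2\theta r)+D(z,2\theta r)\\
&\lesssim1+\theta H(r)+\theta^{-2}K_0^{\frac34}(K_0+H(r))^{\frac34}.
\end{align*}
Fixing a small universal $\theta$ and using Young's inequality, we get $H(\theta r)\leq\frac12H(r)+K_1(M)$. Also $H(r_0/2)$ is bounded uniformly in $z$. Iterating, we find $H(r)\leq\theta^{-2}(1+2K_1)$ for all sufficiently small $r$, uniformly in $z$. The bound for $C$ follows from (F4).
\end{proof}

\section{Blow-up Limits and Their Final Profiles}
From now on $M$ and $K=K(M)$ are fixed. For $0<R\leq\infty$, we call a suitable weak solution \emph{admissible} in $Q(z_0,R)$, with $z_0=(x_0,t_0)$, if
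\begin{itemize}
\item \eqref{K} holds for every $Q(z,r)\subset Q(z_0,R)$, and
\item $\|G[v](\cdot,t)\|_{L^{1,\infty}(B(x_0,R))}\leq M$ for almost every $t\in(t_0-R^2,t_0)$.
\end{itemize}
Admissibility is preserved by rescaling, translation and restriction to smaller cylinders.

\subsection{Compactness}
If $v$ is admissible in $Q(z,r)$, then by (F4)
$$C(z,\theta r)+D(z,\theta r)\lesssim\theta K+\theta^{-2}C(z,r).$$
So there are $\theta,\ep_1\in(0,1)$, depending only on $M$, such that
\begin{equation}\label{epsreg}
C(z,r)\leq\ep_1\quad\Longrightarrow\quad C(z,\theta r)+D(z,\theta r)\leq\ep_0.
\end{equation}
In this case $z$ is regular, by (F3). Moreover, by (F2), the H\"older norm of $\nabla^jv$ on $\overline{Q(z,\theta r/4)}$ is bounded in terms of $j$, $r$ and $M$.

\begin{lemma}\label{compact}
Let $v_k$ be admissible in $Q(0,R_k)$, where $R_k\to\infty$. Then a subsequence converges in every $L^3(Q(0,R))$ to a solution $U$ that is admissible in $Q(0,\infty)$. If $z\in\R^3\times(-\infty,0]$ is regular for $U$, then it is regular for $v_k$ when $k$ is large, and
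$$v_k(z)\to U(z),\qquad\nabla v_k(z)\to\nabla U(z),\qquad G[v_k](z)\to G[U](z).$$
In particular, if the origin is singular for every $v_k$, then it is singular for $U$.
\end{lemma}
\begin{proof}
By (F5) and a diagonal argument, we obtain a suitable weak solution $U$. It satisfies \eqref{K} by lower semicontinuity. If $U$ is regular at $z$, then $C(z,r)<\ep_1$ for $U$ and some small $r$. The same inequality holds for $v_k$ when $k$ is large. The pointwise statements now follow from \eqref{epsreg} and the Arzel\`a--Ascoli theorem. By (F1) they hold almost everywhere, so Fatou's lemma gives $\|G[U](\cdot,t)\|_{L^{1,\infty}(\R^3)}\leq M$ for almost every $t$.
\end{proof}

\subsection{Concentration of Velocity Implies Concentration of $G$}
\begin{lemma}\label{concentration}
There are $R_0\geq1$ and $\eta>0$, depending only on $M$, such that the following holds. If $v$ is admissible in $Q(z,R_0r)$ and $C(z,r)>\ep_1$, then
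\begin{equation}\label{conc}
\big|\{G[v]>\eta r^{-3}\}\cap Q(z,R_0r)\big|\geq\eta r^5.
\end{equation}
\end{lemma}
\begin{proof}
We may take $z=0$ and $r=1$. If the lemma fails, there are solutions $v_k$, admissible in $Q(0,k)$, with
$$\int_{Q(0,1)}|v_k|^3>\ep_1\qquad\text{and}\qquad\big|\{G[v_k]>\tfrac1k\}\cap Q(0,k)\big|<\tfrac1k.$$
The limit $U$ from Lemma \ref{compact} is nonzero and has $G[U]=0$ almost everywhere. By \eqref{Gbounds} and \eqref{rotational}, $\Omega:=\nabla\times U$ solves the heat equation in $Q(0,\infty)$. Hence, for every $z'\in Q(0,\infty)$,
$$|\Omega(z')|^2\lesssim s^{-5}\int_{Q(z',s)}|\Omega|^2\lesssim Ks^{-4}\to0\qquad\text{as }s\to\infty.$$
So for almost every $t$, the field $U(\cdot,t)$ is harmonic and $\int_{B(0,s)}|U|^2\leq Ks$ for all large $s$. This forces $U=0$, a contradiction.
\end{proof}

The next lemma adapts the counting argument of \cite{CWY}.

\begin{lemma}\label{count}
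Put $N(M):=MR_0^2\eta^{-2}$.
\begin{itemize}
\item[(a)] Suppose that $v$ is as in Theorem \ref{typeI}, or that $v$ is admissible in $Q(0,\infty)$. Then $v$ has at most $N(M)$ singular points at time $0$.
\item[(b)] If $v$ is admissible in $Q(0,\infty)$, then there is $R_1$ such that all points of $\{|x|\geq R_1\}\times[-1,0]$ are regular and each $\nabla^jv$ is bounded on this set.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z_1,\dots,z_n$ be distinct singular points at time $0$. For small $r$, the cylinders $Q(z_i,R_0r)$ are disjoint and $v$ is admissible in each of them. In the first case this follows from Lemma \ref{allscaled}. By \eqref{epsreg}, $C(z_i,r)>\ep_1$. Summing \eqref{conc} and using the weak-$L^1$ bound at each time, we get
$$n\eta r^5\leq(R_0r)^2\cdot M\eta^{-1}r^3.$$

(b) The set $\{G[v]>\eta\}\cap\big(\R^3\times(-R_0^2-1,0)\big)$ has finite measure. So \eqref{conc} fails for $r=1$ and $z=(x,t)$ whenever $t\in[-1,0]$ and $|x|$ is large enough. For such $z$ we must have $C(z,1)\leq\ep_1$, and \eqref{epsreg} applies.
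\end{proof}

\subsection{A Singular Solution Cannot Have a Beltrami Final Profile}
\begin{pro}\label{rigidity}
Let $U$ be admissible in $Q(0,\infty)$. Suppose that $G[U](x,0)=0$ at every regular point $(x,0)$. Then the origin is a regular point of $U$.
\end{pro}
\begin{proof}
Assume that the origin is singular.

\medskip
\noindent\textbf{Step 1: the radial velocity at the final time.}
By Lemma \ref{count}(a), there is $\delta>0$ such that $U_0:=U(\cdot,0)$ is a smooth Beltrami field in $B(0,2\delta)\setminus\{0\}$. By \eqref{K} and Fatou's lemma, $\int_{B(0,s)}|U_0|^2\leq Ks$ for all $s>0$.

For $0<\rho<\delta$, we apply Lemma \ref{virial} with
$$f(r)=\min\{\rho^{-1},r^{-1}\}-\min\{\delta^{-1},r^{-1}\}.$$
To justify this, multiply $f$ by a cut-off that vanishes for $r<s$ and equals $1$ for $r>2s$. The right-hand side of \eqref{virialeq} then changes by $O(\rho^{-1}\int_{B(0,2s)}|U_0|^2)$, which tends to zero with $s$. We obtain
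$$\int_{\rho<|x|<\delta}\frac{(U_0)_r^2}{|x|}dx=\frac1{2\delta}\int_{B(0,\delta)}|U_0|^2-\frac1{2\rho}\int_{B(0,\rho)}|U_0|^2\leq\frac K2.$$
Hence $(U_0)_r^2/|x|$ is integrable over $B(0,\delta)$.

\medskip
\noindent\textbf{Step 2: a second blow-up with zero final profile.}
Apply Lemma \ref{compact} to the rescalings $U_{\lambda_k}$ with $\lambda_k\to0$. The limit $W$ is admissible in $Q(0,\infty)$ and is singular at the origin. Put $\Omega:=\nabla\times W$. Outside a finite set, $W(\cdot,0)$ is smooth and $\Omega\times W=0$. By Fatou's lemma and Step 1, for every $R>0$,
$$\int_{B(0,R)}\frac{W_r(x,0)^2}{|x|}dx\leq\liminf_{k\to\infty}\int_{B(0,\lambda_kR)}\frac{(U_0)_r^2}{|x|}dx=0.$$
So $W_r(\cdot,0)=0$ outside the same finite set.

Let $S$ be a sphere about the origin that avoids this set. At time $0$, the field $W$ is tangent to $S$. Its surface divergence is zero, because $\Div W=0$ and $W_r$ vanishes near $S$. Its surface curl is $\Omega_r$.

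The tangential part of $\Omega\times W$ is $\Omega_r\,\frac{x}{|x|}\times W$. Therefore $\Omega_r=0$ on the closure of $S\cap\{W\neq0\}$. On the relatively open remainder of $S$, the field $W$ vanishes, and so does its surface curl. Since $S$ is simply connected, $W|_S$ is the gradient of a harmonic function on $S$. Such a function is constant. We conclude that $W(\cdot,0)=0$ at all regular points.

\medskip
\noindent\textbf{Step 3: backward uniqueness.}
We now argue as in \cite{ESS}. At regular points,
$$\partial_t\Omega-\Delta\Omega=\Omega\cdot\nabla W-W\cdot\nabla\Omega.$$
By Lemma \ref{count}(b) and Step 2, (F6)(a) applies and gives $\Omega=0$ in $\{x_3>R_1\}\times(-1,0)$.

The singular points of $W$ in $\R^3\times[-1,0]$ form a compact set. By (F1), the corresponding set of times is closed and has measure zero. On any compact time interval in $(-1,0)$ that avoids it, (F2) lets us apply (F6)(b) in arbitrarily large balls. Thus $\Omega(\cdot,t)=0$ in $\R^3$ for almost every $t\in(-1,0)$.

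As in the proof of Lemma \ref{concentration}, \eqref{K} now forces $W=0$ in $\R^3\times(-1,0)$. This is impossible, since $W$ is singular at the origin.
\end{proof}

\section{Proof of Theorem \ref{typeI}}
Statement (i) is Proposition \ref{local}, and (ii) is Lemma \ref{count}(a).

Suppose that (iii) holds for no positive constant $c(M)$. Then for each $k$ there is a solution $v_k$ as in the theorem, with a singular point at which the limit inferior in \eqref{trace} is less than $k^{-2}$ for some radius $\delta_k$. Translate this point to the origin. By Lemma \ref{allscaled}, $v_k$ is admissible in $Q(0,\rho_k)$ for some $0<\rho_k\leq\delta_k$. Choose $\lambda_k$ such that
$$\lambda_k\big|\{x\in B(0,\rho_k):G[v_k](x,0)>\lambda_k\}\big|\leq k^{-2}$$
and so large that $r_k:=(k\lambda_k)^{-\frac13}\leq\rho_k/k$.

The rescaled solutions $u_k:=(v_k)_{r_k}$ are admissible in $Q(0,k)$ and singular at the origin. Since $r_k^3\lambda_k=1/k$, they satisfy
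$$\big|\{x\in B(0,k):G[u_k](x,0)>\tfrac1k\}\big|\leq r_k^{-3}\lambda_k^{-1}k^{-2}=\tfrac1k.$$
Let $U$ be a limit given by Lemma \ref{compact}. It is singular at the origin. The functions $G[u_k](\cdot,0)$ tend to zero locally in measure, and they tend to $G[U](\cdot,0)$ at every regular point of $U$. By continuity, $G[U](x,0)=0$ at all such points. This contradicts Proposition \ref{rigidity}.\qed

\section{Proof of Theorem \ref{criterion}}
By \eqref{Gdef} and \eqref{Gbounds}, each condition in \eqref{three} implies \eqref{strongbound}. Assume \eqref{strongbound}, and suppose that $(x_0,t_0)\in B(0,1)\times(-1,0]$ is singular.

Choose $a$, $b$ and $t_1$ as in \eqref{annulus}. By (F1), we may increase $t_1<t_0$ so that there are no singular points at time $t_1$. The singular points in $\overline{B(x_0,a)}\times[t_1,t_0]$ form a nonempty compact set. Let $z_*=(x_*,t_*)$ be one with the least time coordinate. Then $t_*>t_1$ and $|x_*-x_0|<a$. Hence, for small $r$, the solution has no singular points in $Q(z_*,r)$.

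Translate and rescale $Q(z_*,r)$ to $Q(0,1)$. The resulting solution $u$ is singular at the origin. It satisfies the assumptions of Theorem \ref{typeI}, with $M\geq1$ any bound for the left-hand side of \eqref{strongbound}. At every regular point $(x,0)$, we have $G[u](x,t)\to G[u](x,0)$ as $t\uparrow0$. Fatou's lemma shows that $G[u](\cdot,0)\in L^1(B(0,1))$. Therefore
$$\lambda\big|\{x\in B(0,1):G[u](x,0)>\lambda\}\big|\leq\int_{\{G[u](\cdot,0)>\lambda\}}G[u](x,0)\,dx\to0$$
as $\lambda\to\infty$. This contradicts \eqref{trace}.\qed

\end{document}
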